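\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\newcommand{\hcd}{Hamiltonian cycle decomposition}

\title{A Short Proof of Wu's Conjecture on\\ Rainbow Hamiltonian Cycle Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Wu from 1999 states that any $n$ edges of the complete graph $K_{2n+1}$ lie on $n$ different cycles of some \hcd. It was proved by Javadi and Miralaei (2024), who built on special cases due to Liu and Chen, on Hilton's extension theorem and on balanced edge colorings. We give a short proof which needs no earlier result. The vertices are paired greedily and the pairs are contracted, which reduces the problem to two problems of half the size.
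\end{abstract}

\section{Introduction}
A \emph{\hcd} of a graph or multigraph $G$ is a list $\mathcal{C}=(C_1,\ldots,C_n)$ of Hamiltonian cycles of $G$ which together use every edge exactly once. A subgraph $H$ of $G$ is \emph{rainbow} in $\mathcal{C}$ if each $C_i$ contains at most one edge of $H$.

Walecki's classical construction decomposes $K_{2n+1}$ into $n$ Hamiltonian cycles, and Hilton~\cite{hilton} determined which edge colorings of a complete subgraph extend to such a decomposition. A rainbow subgraph of $K_{2n+1}$ has at most $n$ edges, and in 1999 Wu conjectured that there is no other restriction.

\begin{conj}[Wu, see \cite{jm}]\label{conj:main}
For every $n\geqslant 1$, every $n$-edge subgraph $H$ of $K_{2n+1}$ is rainbow in some \hcd\ of $K_{2n+1}$.
\end{conj}

In 2023, Liu and Chen verified this for graphs on at most $n+1$ vertices, for linear forests, and for $n\leqslant 5$. The general case was settled by Javadi and Miralaei~\cite{jm}, to whom we refer for the earlier work and for applications to linear arboricity and restricted size Ramsey numbers.

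\begin{theorem}[\cite{jm}]\label{thm:main}
Conjecture~\ref{conj:main} is true.
\end{theorem}

The proof in~\cite{jm} starts from the results of Liu and Chen. It embeds the components of $H$ with at least two edges by moving edges between linear forests, subject to a series of size estimates. It then adds the single-edge components one at a time, using de Werra's balanced edge colorings and two further lemmas on bipartite multigraphs, and it ends with Hilton's theorem. In this paper, we prove Theorem~\ref{thm:main} without any of these tools. All components of $H$ are treated alike, and the only base case is $n=1$.

Our decompositions are invariant under an involution, and the way they are built is known. Decompositions with such a symmetry were studied by Akiyama, Kobayashi and Nakamura~\cite{akn} and by Brualdi and Schroeder~\cite{bs}, and a related doubling construction was given by Buratti, Lovegrove and Traetta~\cite{blt}. The closest work is that of Chee, Gao and Nguyen~\cite[Lemmas~4.3 and~4.4 and the proof of Theorem~4.7]{cgn}. In order to count symmetric decompositions, they lift families of Hamiltonian paths which cover each edge of $K_n$ twice, and they assemble such a family from two smaller decompositions, according to the parity of $n$. When the prescribed edges are ignored, the constructions of Section~\ref{sec:lift} coincide with theirs. What we add is a choice of the involution adapted to $H$, and an induction which carries the prescribed edges through these constructions. Everything that we use is proved below.

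The proof has two steps. In Section~\ref{sec:pair}, we pair the vertices so that $H$ remains a simple graph when the pairs are contracted. The contracted graph lies in $2K_{n+1}$, the complete graph with every edge doubled. In Section~\ref{sec:lift}, we make it rainbow by giving half of its edges to each copy of $K_{n+1}$ and using induction, and we lift the resulting decomposition back to $K_{2n+1}$.

\subsection{Notations and Terminologies}
The multigraph $2K_m$ has $m$ vertices and two parallel edges between any two of them. Two parallel edges form a cycle, so $2K_2$ is a Hamiltonian cycle of itself. A subgraph is \emph{simple} if it has no parallel edges. The subgraphs which we wish to make rainbow are regarded as spanning, and their isolated vertices count as components. For a set $F$ of edges, $H+F$ and $H\setminus F$ are obtained from $H$ by adding and by deleting these edges, respectively.

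\section{Pairing the Vertices}\label{sec:pair}
Let $H$ be a subgraph of $K_{2n+2}$ and let $F$ be a perfect matching of $K_{2n+2}$. We call the edges of $F$ \emph{pairs}. We say that $F$ is \emph{good} for $H$ if no pair is an edge of $H$ and any two pairs are joined by at most one edge of $H$. In this case, contracting the pairs turns $H$ into a simple graph $H/F$ with $n+1$ vertices and as many edges as $H$. In this section, we show that good matchings can be found greedily.

\begin{theorem}\label{thm:pair}
Let $n\geqslant 1$ and let $H$ be an $n$-edge subgraph of $K_{2n+2}$.
\begin{itemize}
\item[(1)] For every perfect matching $M$ of $K_{2n+2}$, there is a perfect matching $F$, good for $H$, such that $M\cup F$ is a Hamiltonian cycle.
\item[(2)] If the vertex $x$ is isolated in $H$ and the vertex $y$ is not, then there is a perfect matching, good for $H$, which contains $xy$.
\end{itemize}
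\end{theorem}

\begin{proof}
To prove (1), we start with $F=\emptyset$ and add edges one at a time, each joining two different components of the current graph $H+F$. Let $U$ be the set of vertices not yet covered by $F$, and write $|U|=2k$. As long as $k\geqslant 1$, we maintain the following conditions.
\begin{itemize}
\item[(a)] $M\cup F$ consists of $k$ vertex-disjoint paths, whose ends are the vertices of $U$.
\item[(b)] $U$ meets at least $k+1$ components of $H+F$.
\end{itemize}
They hold at the start, when $k=n+1$, because $H$ has at least $(2n+2)-n=n+2$ components.

Suppose that $k\geqslant 2$. Since $|U|<2(k+1)$, some component of $H+F$ contains exactly one vertex $x$ of $U$. Let $x'$ be the other end of the path in (a) which starts at $x$. If some component contains two or more vertices of $U$, let $y$ be one of them other than $x'$. Otherwise, let $y$ be any vertex of $U\setminus\{x,x'\}$. In both cases, $x$ and $y$ lie in different components of $H+F$ and on different paths of $M\cup F$. Add $xy$ to $F$. Then (a) holds with $k-1$ in place of $k$, and so does (b). Indeed, in the first case the merged component still contains an uncovered vertex, so the number of components meeting $U$ drops by exactly one. In the second case, the remaining $2k-2\geqslant k$ uncovered vertices still lie in distinct components.

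When $k=1$, the two vertices of $U$ are the ends of the Hamiltonian path $M\cup F$, and they lie in different components of $H+F$. Joining them completes $F$ and closes a Hamiltonian cycle.

Each pair joined two different components when it was added. So no pair is an edge of $H$, and no cycle of $H+F$ contains a pair (consider the pair on the cycle which was added last). Two edges of $H$ between the same two pairs would form a cycle with one or both of these pairs. Hence, $F$ is good for $H$.

To prove (2), take any perfect matching $M$ which does not contain $xy$. Then $xy$ is a permitted first choice in the above procedure.
\end{proof}

\section{Lifting Decompositions of $2K_{n+1}$}\label{sec:lift}
In this section, we prove the following counterpart of Conjecture~\ref{conj:main} for the doubled complete graph, and we derive the conjecture from it.

\begin{theorem}\label{thm:double}
For every $n\geqslant 1$, every simple $n$-edge subgraph $G$ of $2K_{n+1}$ is rainbow in some \hcd\ of $2K_{n+1}$.
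\end{theorem}

Both tasks rest on a single lemma.

\begin{lemma}\label{lem:lift}
Suppose that Theorem~\ref{thm:double} holds for a given $n\geqslant 1$. Then:
\begin{itemize}
\item[(1)] If $H$ is an $n$-edge subgraph of $K_{2n+2}$ and the perfect matching $F$ is good for $H$, then $H$ is rainbow in some \hcd\ of $K_{2n+2}\setminus F$.
\item[(2)] Conjecture~\ref{conj:main} holds for this $n$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (1). The degrees of $H$ sum to $2n$ and there are $n+1$ pairs, so some pair $p_0=\{u,v\}$ has $\deg_H(u)=0$ and $\deg_H(v)\leqslant 1$. Call the other $n$ pairs \emph{ordinary}. Regard $H/F$ as a simple subgraph of the multigraph $2K_{n+1}$ whose vertices are the pairs. By assumption, $H/F$ is rainbow in a \hcd\ $(C_1,\ldots,C_n)$ of this multigraph. Number the edges of $H$ as $e_1,\ldots,e_n$ so that the image $\bar e_i$ of $e_i$ lies on $C_i$. Deleting $p_0$ from $C_i$ leaves a path $P_i$ through all the ordinary pairs.

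First, we direct these paths. Form an auxiliary multigraph on the ordinary pairs with one edge joining the ends of each $P_i$ (a loop if $n=1$). It is $2$-regular, because each ordinary pair is joined to $p_0$ by two edges. Orienting each of its cycles cyclically directs the paths so that
\begin{equation}\label{eq:ends}
\text{every ordinary pair is first on exactly one $P_i$ and last on exactly one $P_i$.}\tag{$*$}
\end{equation}
If $H$ has an edge $e_j$ at $v$, then the other end of $e_j$ belongs to the first or the last pair of $P_j$. Reversing all the paths if necessary, we may assume that it belongs to the last pair.

Next, we lift the edges. For any two ordinary pairs $p$ and $q$, the four edges of $K_{2n+2}$ between them split into two matchings of size two. Assign these matchings to the two parallel edges $pq$ of $2K_{n+1}$, one to each. If an edge $e_i$ of $H$ joins $p$ and $q$, do this so that $\bar e_i$ receives the matching containing $e_i$. There is no conflict, since at most one edge of $H$ joins $p$ and $q$.

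The matchings assigned to the edges of $P_i$ form two vertex-disjoint paths (single vertices if $n=1$). Both run from the first pair of $P_i$ to its last pair, and together they cover all vertices except $u$ and $v$. Joining $u$ to both vertices of the first pair and $v$ to both vertices of the last pair gives a Hamiltonian cycle $D_i$ of $K_{2n+2}\setminus F$ (see Figure~\ref{fig:lift}). Every edge between two ordinary pairs lies on exactly one $D_i$. By~\eqref{eq:ends}, so does every edge from $u$ or $v$ to an ordinary pair. Hence, $(D_1,\ldots,D_n)$ is a \hcd\ of $K_{2n+2}\setminus F$. Our choices ensure that $e_i$ lies on $D_i$ for every $i$, which proves (1).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=0.9,
  dot/.style={circle,fill=black,inner sep=1.8pt}]
\node at (-0.9,1.7) {$P_i:$};
\node at (-0.9,0) {$D_i:$};
\foreach \j in {1,2,3,4}{
  \node[dot] (p\j) at (\j,1.7) {};
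  \node[dot] (a\j) at (\j,0.5) {};
  \node[dot] (b\j) at (\j,-0.5) {};
  \draw[dashed,gray] (\j,0) ellipse (0.17 and 0.85);
}
\node[dot,label=left:{$u$}] (u) at (0,0) {};
\node[dot,label=right:{$v$}] (v) at (5,0) {};
\draw[->] (p1)--(p2);
\draw[->] (p2)--(p3);
\draw[->,red,very thick] (p3)--node[above]{$\bar e_i$}(p4);
\draw (u)--(a1)--(a2)--(b3)--(b4)--(v);
\draw (u)--(b1)--(b2)--(a3);
\draw (a4)--(v);
\draw[red,very thick] (a3)--node[above]{$e_i$}(a4);
\end{tikzpicture}
\caption{A path $P_i$ and its lift $D_i$, for $n=4$. The ordinary pairs are circled.}
\label{fig:lift}
\end{figure}

For (2), let $H$ be an $n$-edge subgraph of $K_{2n+1}$. Add a new vertex $w$, isolated in $H$, take a good matching $F$ from Theorem~\ref{thm:pair}, and construct $D_1,\ldots,D_n$ as above. In each $D_i$, delete $u$ and join its two neighbors. The new edge is the first pair of $P_i$, so by~\eqref{eq:ends} each ordinary pair is added exactly once. We obtain a \hcd\ of the complete graph on the $2n+1$ vertices other than $u$. No edge of $H$ was deleted, so $H$ is still rainbow. Finally, if $u\neq w$, rename $w$ as $u$. This does not affect the edges of $H$, since both vertices are isolated in $H$.
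\end{proof}

We can now carry out the induction.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
For $n=1$, the multigraph $2K_2$ is a single cycle. Let $n\geqslant 2$ and put $m=\lfloor n/2\rfloor$. Since $1\leqslant m<n$, by induction both parts of Lemma~\ref{lem:lift} hold with $m$ in place of $n$. As $G$ is simple, for any partition of its edges into two sets we can split $2K_{n+1}$ into two edge-disjoint copies $K'$ and $K''$ of $K_{n+1}$ which contain the first and the second set, respectively. The partition that we use depends on the parity of $n$.

\medskip\noindent\textbf{Case 1. $n=2m$.}
Split $G$ arbitrarily into two $m$-edge subgraphs $H_1\subseteq K'$ and $H_2\subseteq K''$. Here $K'$ and $K''$ are copies of $K_{2m+1}$. By Lemma~\ref{lem:lift}(2), they have \hcd s in which $H_1$ and $H_2$, respectively, are rainbow. Together, these $2m$ cycles form the required decomposition.

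\medskip\noindent\textbf{Case 2. $n=2m+1$.}
The degrees of the $n+1$ vertices of $G$ sum to $2n>n+1$, so some vertex $y$ has two distinct neighbors $x$ and $z$, say with $\deg_G(x)\leqslant\deg_G(z)$. At most one edge of $G$ joins $x$ and $z$, so $\deg_G(x)+\deg_G(z)\leqslant n+1$, and therefore $\deg_G(x)\leqslant m+1$. Thus, at least $m$ edges of $G$ avoid $x$. Let $H_1$ consist of $m$ such edges, including $yz$, and let $H_2$ consist of the $m$ edges of $G$ outside $H_1+xy$. Choose the copies $K'$ and $K''$ of $K_{2m+2}$ so that $H_1+xy\subseteq K'$ and $H_2\subseteq K''$.

In $H_1$, the vertex $x$ is isolated and $y$ is not. By Theorem~\ref{thm:pair}(2), $K'$ has a perfect matching $F_1$ which is good for $H_1$ and contains $xy$. Now apply Theorem~\ref{thm:pair}(1) in $K''$, with $M$ consisting of the edges parallel to those of $F_1$. This gives a perfect matching $F_2$ of $K''$, good for $H_2$, such that $F_1\cup F_2$ is a Hamiltonian cycle. The only edge of $G$ on this cycle is $xy$. By Lemma~\ref{lem:lift}(1), $K'\setminus F_1$ and $K''\setminus F_2$ have \hcd s in which $H_1$ and $H_2$, respectively, are rainbow. These $2m$ cycles and $F_1\cup F_2$ form the required decomposition.
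\end{proof}

By Theorem~\ref{thm:double}, the hypothesis of Lemma~\ref{lem:lift} holds for every $n\geqslant 1$. Part (2) of that lemma therefore gives Conjecture~\ref{conj:main} for every $n$, and Theorem~\ref{thm:main} is proved.

\section{Concluding Remarks}
We have proved Wu's conjecture by an induction which halves the number of prescribed edges at each step. The argument is constructive and gives slightly more than was asked. First, the decomposition of $K_{2n+1}$ can always be chosen so that one involution maps every cycle to itself, namely the involution which fixes $v$ and exchanges the two vertices of each ordinary pair. Second, there is a version for even order. By Theorem~\ref{thm:pair} and Lemma~\ref{lem:lift}(1), for any $n$ edges of $K_{2n+2}$ there is a decomposition into $n$ Hamiltonian cycles and a perfect matching in which each cycle contains exactly one of these edges.

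Javadi and Miralaei also proposed the following strengthening, in which several prescribed edges may be required to share a cycle.

\begin{conj}[\cite{jm}]\label{conj:evans}
If $L_1,\ldots,L_n$ are edge-disjoint, possibly empty, linear forests in $K_{2n+1}$ with $n$ edges in total, then $K_{2n+1}$ has a \hcd\ $(C_1,\ldots,C_n)$ with $L_i\subseteq C_i$ for every $i$.
\end{conj}

An analogue for the countably infinite complete graph is proved in~\cite{amr}. Our argument does not settle Conjecture~\ref{conj:evans}: a linear forest may acquire a vertex of degree greater than two when the pairs are contracted, and the prescribed edges can no longer be divided freely between the two copies of $K_{n+1}$.

\end{document}
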